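\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\Cox{\hfill\Box}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\F{{\cal F}}
\def\eps{\varepsilon}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}

\begin{document}
\begin{center}
{\large\bf Crossings of Finite Length that Advance Only in the Brownian Path}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Let $B[0,1]$ be the planar Brownian path. We prove that there is a convex cone of aperture less than $\pi$ with the following property. Almost surely, any two points of $B[0,1]$ are joined, in either order, by a curve of finite length that moves in the directions of the cone whenever it is outside $B[0,1]$. Consequently, in every orthonormal coordinate system, $B[0,1]$ contains the graph of a function of bounded variation defined on its entire projection. Moreover, one rectifiable curve meets $B[0,1]$ in a set with the same projections as $B[0,1]$ in all directions. Whether $B[0,1]$ contains a rectifiable arc is not decided here.

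\section{Introduction}

It is not known whether the planar Brownian path $B[0,1]$ contains an arc of finite length, or even an arc of dimension one; see Burdzy (1990) and the discussion in Shiraishi (2026). Pemantle (1997) proved that it contains no line segment. Zhan (2010) showed that it contains an ${\rm SLE}_2$ curve, which has dimension $5/4$, and Cai (2026) constructed random sets that interpolate between this curve and the whole path. Simulations by Zhou, Deng and Hou (2026) suggest that distances in the random walk trace are much shorter than ${\rm SLE}_2$ would give, and are linear up to a logarithmic factor.

Chayes, Pemantle and Peres (1997) approached the problem through fractal percolation. They proved that if the limit set has zero area, then it has no directed crossing, that is, no crossing which never moves to the left. Here we work with Brownian motion itself, and we impose a direction on those parts of a curve that lie {\em outside} the random set. We identify the plane with ${\bf C}$.

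\medskip
\noindent{\bf Definition.} Let ${\cal C}_\eps=\{x+iy: x\le-\eps|y|\}$. A curve $\gamma$ is {\bf $\eps$-directed off} a closed set $F$ if $\gamma(t)-\gamma(s)\in{\cal C}_\eps$ whenever $s<t$ and $\gamma[s,t]\cap F=\emptyset$.
\medskip

Such a curve can advance to the right only inside $F$, and it loses ground at a definite rate while it is outside $F$. The property is preserved by concatenation and by uniform limits.

\begin{thm}\label{thm:main}
There are a constant $\eps>0$ and a random variable $Y$ with a finite exponential moment such that the following holds a.s. For all distinct $s,t\in[0,1]$ there is a curve from $B_s$ to $B_t$ that is $\eps$-directed off $B[0,1]$ and has length at most
$$Y\,|t-s|^{1/2}\log\frac{2}{|t-s|}\,.$$
\end{thm}

With $\{0\}$ in place of ${\cal C}_\eps$, the statement would say that any two points of $B[0,1]$ are joined by a rectifiable arc within $B[0,1]$. We fall short of this, since our proof needs $\eps$ to be small. The theorem does provide subsets of finite length that cross the whole Brownian path, in the following sense.

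\begin{cor}\label{cor:proj}
Almost surely there is a closed curve $\Gamma$ of finite length such that:
\begin{itemize}
\item[(i)] every line that meets $B[0,1]$ also meets $B[0,1]\cap\Gamma$;
\item[(ii)] in every orthonormal coordinate system $(x,y)$, the set $B[0,1]\cap\Gamma$ contains the graph of a function $y=f(x)$ that is defined on the whole projection of $B[0,1]$ to the $x$-axis and has total variation at most the length of $\Gamma$.
\end{itemize}
\end{cor}

The obvious candidate in (ii), which selects on each vertical line the point that $B$ visits first, is a Cauchy process and has infinite variation. Nothing like the corollary holds for fractal percolation with a fixed $p<1$, which meets every rectifiable curve in zero length (Buczolich et al.\ 2019).

The idea of the proof is to bound the unknown length by a constant plus a small multiple of itself. We assemble most of the curve from pieces along which $B$ makes unusually many visits at every scale. The remaining gaps are small copies of the original problem, and their total size can be made as small as we wish.

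Say that a segment with midpoint $z$ and half-length $\ell$ is {\bf bridged} during a time interval $I$ if there are $s,t\in I$ with
$$|t-s|\le\ell^2,\qquad |B_s-(z-5\ell)|\le\ell,\qquad |B_t-(z+5\ell)|\le\ell .$$
The pieces come from the next lemma, in which $B_0=0$ and $\ell(\sigma)$ is the half-length of $\sigma$.

\begin{lem}\label{lem:tent}
For every $\eta>0$ there are an integer $T\ge1$ and an event ${\cal S}$, determined by $(B_t)_{t\le T}$, with $\P[{\cal S}]\ge1/2$ and the following property. On ${\cal S}$, for every $\delta>0$ there is a polygonal line from $-1$ to $1$, of length at most $4$, whose edges $\sigma$ have $\ell(\sigma)\le1$, are all bridged during $[0,T]$, and satisfy
\begin{equation}\label{eq:small}
\sum_{\sigma:\ \ell(\sigma)>\delta}\ell(\sigma)\log\frac{2T}{\ell(\sigma)}\le\eta .
\end{equation}
\end{lem}

\noindent{\bf Remark.} The line is built by repeatedly replacing a segment with the better of two flat tents. This device comes from the matching problem of Leighton and Shor (1989); see also Talagrand (2014) and Ding and Wirth (2023). As in Jones (1990), the length stays bounded because the squares of the angles are summable. Counting excursions across annuli is borrowed from the theory of thick points of Dembo, Peres, Rosen and Zeitouni (2001).

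\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:proj}}

\noindent{\bf Definitions.} Let $\eps\in(0,1]$ and $\delta>0$. For a compact time interval $I$, let $d_I(z,w)$ be the infimum of the lengths of curves from $z$ to $w$ that are $\eps$-directed off the closed $\delta$-neighborhood of $B(I)$. This function is not symmetric, but it obeys the triangle inequality. By the Arzel\`a--Ascoli theorem it is lower semicontinuous in $(B,z,w)$. Put
$$V(I)=\sup_{s,t\in I}d_I(B_s,B_t),\qquad V=V([0,1]).$$
We measure random variables in the Orlicz norm
$$\Vert Z\Vert=\inf\{a>0:\E e^{|Z|/a}\le2\}.$$

For adjacent intervals, $V(I\cup I')\le V(I)+V(I')$. If $|I|\le1$, then $V(I)$ is stochastically dominated by $|I|^{1/2}V$, by scaling and monotonicity in $\delta$. Joining the points at which $B$ has successively moved by distance $\delta$ shows that $V\le\delta(N+2)$, where $N$ is the number of such moves before time 1. Hence $0<\Vert V\Vert<\infty$. Our task is to bound $\Vert V\Vert$ uniformly in $\delta$.

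\begin{lem}\label{lem:norm}
Let $\eps$ and $\delta$ be as above.
\begin{itemize}
\item[(i)] If $\P[A]\le2^{-64}$, then $\Vert V{\bf 1}_A\Vert\le\Vert V\Vert/4$.
\item[(ii)] For each integer $T\ge1$ there is a function $Y_T\ge 0$ of $(B_t)_{t\le T}$ with $\Vert Y_T\Vert\le26\Vert V\Vert$ such that
$$d_{[0,T]}(B_s,B_t)\le Y_T\,\ell\log(2T/\ell)$$
whenever $0<\ell\le1$, $s,t\in[0,T]$ and $|t-s|\le\ell^2$.
\end{itemize}
\end{lem}

\noindent{\sc Proof:} (i) Cutting $[0,1]$ into 64 equal intervals and using independence gives $\E e^{8V/\Vert V\Vert}\le2^{64}$. By Cauchy--Schwarz,
$$\E\exp(4V{\bf 1}_A/\Vert V\Vert)\le1+2^{32}\,\P[A]^{1/2}\le2 .$$

(ii) Let $I_{m,i}$, $1\le i\le4^mT$, be the consecutive intervals of length $4^{-m}$ in $[0,T]$, and set
$$\Sigma=\sum_{m\ge0}\sum_i\frac{1}{2T8^m}\exp\Big(\frac{2^mV(I_{m,i})}{\Vert V\Vert}\Big).$$
The weights add up to 1, so $\Sigma\ge1$ and $\E\Sigma\le2$. Thus $\Vert\log\Sigma\Vert\le1$. Choose $m$ with $2^{-m-1}<\ell\le2^{-m}$. Then $s$ and $t$ lie in equal or adjacent intervals $I_{m,i}$, so
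$$d_{[0,T]}(B_s,B_t)\le4\ell\,\Vert V\Vert\big(\log\Sigma+\log(2T8^m)\big).$$
Therefore $Y_T=\Vert V\Vert(8\log\Sigma+12)$ has the required properties. $\Cox$

\begin{prop}\label{prop:bound}
There are $\eps\in(0,1]$ and $C<\infty$ such that $\Vert V\Vert\le C$ for all $\delta>0$.
\end{prop}

\noindent{\sc Proof:} Choose $K\ge1$ with $\P[\max_{t\le1}|B_t|>K]\le2^{-65}$. Take $\eta=1/(624K)$, and let $T$ and ${\cal S}$ be given by Lemma \ref{lem:tent}. A small $r>0$ will be chosen below, and we put
$$\eps=\frac{r}{2K}\,.$$
None of these choices depends on $\delta$.

We first claim that
\begin{equation}\label{eq:unit}
d_{[0,T]}(-1,1)\le28+\eta Y_T\quad\mbox{on }{\cal S}.
\end{equation}
Follow the polygonal line of Lemma \ref{lem:tent}, with $\delta/7$ in place of $\delta$. An edge of half-length $\ell\le\delta/7$ is bridged, so it lies in the $\delta$-neighborhood of $B[0,T]$, and we keep it. For a longer edge, let $s,t$ be its bridging times. Go straight from the initial point of the edge to $B_s$, then to $B_t$ by Lemma \ref{lem:norm}(ii), and then straight to the final point of the edge. Each straight move has length at most $7\ell$. It goes at least $3\ell$ to the left and at most $2\ell$ vertically, so it belongs to ${\cal C}_\eps$. The half-lengths add up to at most 2, so (\ref{eq:small}) gives (\ref{eq:unit}).

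Next we look for a small copy of ${\cal S}$ on each line $L_k=\{\re z=kr\}$, $k\in{\bf Z}$. The first trial starts at the hitting time $\tau_k$ of $L_k$. A trial that starts at time $s$ lasts for time $Tr^2$, and it succeeds if ${\cal S}$ occurs for
\begin{equation}\label{eq:scaled}
t\mapsto r^{-1}(B_{s+r^2t}-B_s),\qquad 0\le t\le T .
\end{equation}
After a failure, the next trial starts on the next return to $L_k$. Let $\tau_k'$ be the end of the first successful trial, and let $Y^{(k)}$ be the value of $Y_T$ for the corresponding path (\ref{eq:scaled}). That path is a Brownian motion conditioned on ${\cal S}$. Since $\P[{\cal S}]\ge1/2$, Jensen's inequality gives
\begin{equation}\label{eq:Yk}
\Vert Y^{(k)}\Vert\le2\Vert Y_T\Vert\le52\Vert V\Vert .
\end{equation}

Call $k$ {\bf late} if $\tau_k\le1<\tau_k'$. The time $D$ taken by one trial and the subsequent return to $L_k$ satisfies $\P[D>t]\le Cr\sqrt{T/t}$. Hence $\E\min\{1,D/r\}\le C\sqrt{Tr}$. The mean number of trials is at most 2, so Wald's identity gives $\P[\tau_k'-\tau_k>r]\le2C\sqrt{Tr}$. Also $\P[1-r<\tau_k\le1]=O(r)$ uniformly in $k$. Thus each $k$ is late with probability $O(\sqrt r)$.

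Let $G$ be the event that
\begin{itemize}
\item[(a)] $|B_t|\le K$ for all $t\le1$;
\item[(b)] at most $r^{-2/3}$ of the integers $k$ with $|k|\le K/r$ are late;
\item[(c)] $\re B$ oscillates by at least $10r$ on every subinterval of $[0,1]$ of length $r^{1.8}$.
\end{itemize}
By Markov's inequality, (b) fails with probability $O(r^{1/6})$. A union bound over a grid of mesh $r^{1.8}/2$ shows that (c) fails with probability $O(r^{-1.8}\exp(-cr^{-0.2}))$. So $\P[G^c]\le2^{-64}$ if $r$ is small.

Suppose that $G$ occurs, and write $\Delta=Y_1r^{0.9}\log(2r^{-0.9})$. Let $[a,b]$ be the range of $\re B$ on $[0,1]$. Consider the consecutive integers $k$ with $[(k-1)r,(k+1)r]\subset[a,b]$. For each of them we find $z_k\in L_{k-1}$ and $w_k\in L_{k+1}$, with imaginary parts in $[-K,K]$, as follows.

If $k$ is not late, let $z_k$ and $w_k$ lie at distance $r$ to the left and to the right of the starting point of the successful trial. Scaling (\ref{eq:unit}) gives
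$$d_{[0,1]}(z_k,w_k)\le r(28+\eta Y^{(k)}).$$
If $k$ is late, let $z_k$ and $w_k$ be the ends of a piece of $B[0,1]$ that crosses the strip between $L_{k-1}$ and $L_{k+1}$, in either direction, without leaving it. By (c) this piece lasts less than $r^{1.8}$, so $d_{[0,1]}(z_k,w_k)\le\Delta$.

The straight move from $w_k$ to $z_{k+1}$ goes $r$ to the left and at most $2K$ vertically. It therefore belongs to ${\cal C}_\eps$.

Now let $s,t\in[0,1]$. By (c) there are $s',t'\in[0,1]$, within $r^{1.8}$ of $s,t$ respectively, at which $\re B\in[a+5r,b-5r]$. Travel from $B_s$ to $B_{s'}$ and then straight to the first $z_k$. Pass through all the pairs $z_k,w_k$ in order, go straight from the last $w_k$ to $B_{t'}$, and continue to $B_t$. The two new straight moves go at least $4r$ to the left, so they also belong to ${\cal C}_\eps$. Thus, on $G$,
$$V\le C_1+\eta r\sum_{|k|\le K/r}Y^{(k)}+(r^{-2/3}+2)\Delta,$$
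where $C_1$ depends only on $K$ and $r$.

By (\ref{eq:Yk}), the middle term has norm at most $156K\eta\Vert V\Vert=\Vert V\Vert/4$. By Lemma \ref{lem:norm}(ii), the last term has norm at most $\Vert V\Vert/4$ if $r$ is below an absolute constant. Fix $r$ accordingly. Applying Lemma \ref{lem:norm}(i) to $G^c$, we obtain
$$\Vert V\Vert\le2C_1+\tfrac34\Vert V\Vert .$$
Since $\Vert V\Vert$ is finite, it is at most $8C_1$. $\Cox$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main} completed:} Let $Y$ be the lower limit of the variables $Y_1$ of Lemma \ref{lem:norm}(ii) along $\delta=1/n$. By Proposition \ref{prop:bound} and Fatou's lemma, $\Vert Y\Vert<\infty$. Given $s\ne t$, use that lemma with $\ell=|t-s|^{1/2}$, and take nearly shortest curves along a subsequence that realizes the lower limit. Parametrized with constant speed, they have a uniform subsequential limit $\gamma$, whose length obeys the stated bound. If $\gamma[u,v]$ misses $B[0,1]$, then the approximating curves eventually miss the corresponding $\delta$-neighborhoods during $[u,v]$. Hence $\gamma(v)-\gamma(u)\in{\cal C}_\eps$. $\Cox$

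\medskip
\noindent{\sc Proof of Corollary \ref{cor:proj}:} Let $H$ be the set of $t\in[0,1]$ for which $B_t$ is an extreme point of the convex hull of $B[0,1]$. Let $N_m$ be the number of intervals $I_{m,i}\subset[0,1]$ that meet $H$.

Suppose that $I=[s,s+h]$ meets $H$, and let $\rho$ be the diameter of $B(I)$. Every half-plane bounded by a line through 0 lies in one of six fixed wedges of angle $4\pi/3$. So $B[s+h,1]-B_{s+h}$ and $B[0,s]-B_s$ both lie in the $\rho$-neighborhood of one of these wedges. That neighborhood is contained in a translate of the wedge by $O(\rho)$. Brownian motion started at distance $\rho'$ from the vertex of a wedge of angle $\alpha$ stays in the wedge for time $t$ with probability $O((\rho'/\sqrt t)^{\pi/\alpha})$. By independence of increments,
$$\P[I\cap H\ne\emptyset]\le Ch^{3/4}\big(s(1-s-h)\big)^{-3/8}.$$
Counting the two end intervals separately, we get $\E N_m\le C2^{m/2}$.

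Take a finite subset of $H\cup\{0\}$ containing 0. Use Theorem \ref{thm:main} to visit the corresponding points in chronological order and return to $B_0$. At most $N_{m+1}+1$ of the gaps between consecutive times have length in $(4^{-m-1},4^{-m}]$. The tour therefore has length at most
$$CY\sum_{m\ge0}(m+1)2^{-m}(N_{m+1}+1),$$
which is a.s.\ finite and does not depend on the subset. Passing to a limit gives a closed rectifiable curve through $B_0$ and all the extreme points, which is $\eps$-directed off $B[0,1]$. Let $\gamma$ be this curve traversed twice.

Let $p(x+iy)=x\cos\theta+y\sin\theta$ with $|\theta|\le\arctan\eps$. Then $p\le0$ on ${\cal C}_\eps$. Write $[a,b]=p(B[0,1])$. The curve $\gamma$ visits a point of $B[0,1]$ where $p=a$, say at time $t_a$, and later a point where $p=b$. For $x\in(a,b]$, let $t_x$ be the first time after $t_a$ at which $p(\gamma)=x$. If $\gamma(t_x)$ were outside $B[0,1]$, then $p(\gamma)$ would be nonincreasing near $t_x$, which is impossible. So $\gamma(t_x)\in B[0,1]$ for every $x\in[a,b]$. Since $t_x$ increases with $x$, the variation of $x\mapsto\gamma(t_x)$ is at most the length of $\gamma$.

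By rotation invariance, finitely many curves of this kind serve all directions. Their concatenation $\Gamma$ satisfies (ii), and (ii) implies (i). $\Cox$

\section{Proof of Lemma \ref{lem:tent}}

Let $g$ be a large integer. In this section, constants do not depend on $g$, and $o(\cdot)$ refers to $j\to\infty$. For $j\ge g$ put
$$\beta_j=j^{-3/4},\qquad\Lambda_j=j^{10},\qquad M_j=4(j+1)^{30}.$$

\noindent{\bf Definitions.} The {\bf root} is the segment $[-1,1]$, and it has generation $g$. Let $\sigma$ be an oriented segment of generation $j$. Its {\bf normalized coordinates} are given by the orientation-preserving similarity that takes $\sigma$ to $[-1,1]$, with time rescaled accordingly. In these coordinates the upper and lower {\bf tents} of $\sigma$ are the broken lines $[-1,\pm i\beta_j]\cup[\pm i\beta_j,1]$. Each tent is cut into $M_j$ equal segments. These are the {\bf candidates} of $\sigma$, and they have generation $j+1$. All segments of generation $j$ have the same half-length $\ell_j$.

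The {\bf inner} and {\bf outer discs} of $\sigma$ are centered at its midpoint and have radii $\Lambda_j\ell_j$ and $\Lambda_j^2\ell_j$. Let $\tau_0$ be the exit time from the outer disc of the root. From time $\tau_0$ on, a {\bf visit} to $\sigma$ begins when $B$ next hits the inner disc of $\sigma$, and it ends when $B$ next leaves the outer disc. Let $\tau$ be the end of visit number $g^2$ to the root. Let $n(\sigma)$ be the number of visits to $\sigma$ during $[\tau_0,\tau]$, and set
$$X(\sigma)=\sqrt{n(\sigma)\log j}\,.$$

In the normalized coordinates of $\sigma$, let $R=[-1,1]\times[2\beta_j,3\beta_j]$, let $\overline R$ be its reflection in the real axis, and define
$$\varphi=\frac{{\bf 1}_R-{\bf 1}_{\overline R}}{2\beta_j}\,.$$
Let $S(\sigma)$ be the integral of $\varphi(B_t)\,dt$ over the $n(\sigma)$ visits. Using an independent uniform variable attached to $\sigma$, select the upper tent with probability
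\begin{equation}\label{eq:rule}
\frac{1+\sin(\lambda S(\sigma))}{2},\qquad\mbox{where }\lambda=n(\sigma)^{-1/2}j^{0.365},
\end{equation}
and the lower tent otherwise. (Take $\lambda=0$ if $n(\sigma)=0$.) The candidates on the selected tent are the {\bf children} of $\sigma$.
\medskip

The descendants of the root in any one generation form a polygonal line from $-1$ to $1$. For large $g$ its length is at most $2\prod_{j\ge g}(1+\beta_j^2)^{1/2}\le4$. We will show that the rule (\ref{eq:rule}) makes $X$ drift upward along this line.

In the normalized coordinates of $\sigma$, the outer disc of a candidate has radius between $1/(4\Lambda_{j+1})$ and $j^{-10}$. It therefore lies in $\{|z|<2\}$ and misses the support of $\varphi$.

Let $\F(\sigma)$ be generated by the successive pieces of $(B_t)_{t\le\tau}$ that remain when the visits to $\sigma$ are cut out. Each piece is recorded with its endpoints and its own clock. By the preceding paragraph, these $\sigma$-fields increase along lines of descent. Also, $\F(\sigma)$ determines $n(\sigma)$, as well as $n$ and $S$ for every strict ancestor of $\sigma$. By the strong Markov property, given $\F(\sigma)$, the visits to $\sigma$ are independent Brownian motions stopped on the outer circle and conditioned on their endpoints. Conditioning further on the selections made at the strict ancestors does not change this law.

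We begin with a single visit. Work in normalized coordinates, write $\beta=\beta_j$ and $\Lambda=\Lambda_j$, and let
$$u(x)=-\frac1\pi\int\log|x-y|\,\varphi(y)\,dy
=\frac1{2\pi}\cdot\frac1{2\beta}\int_R\log\Big(1+\frac{4\im x\,\im y}{|x-y|^2}\Big)\,dy .$$
Then $u(\bar x)=-u(x)$, and $u\ge0$ in the upper half-plane. Moreover,
\begin{equation}\label{eq:u}
|u|\le3\beta,\qquad|\nabla u|\le C/\beta,\qquad
u(x)\ge c\beta\ \mbox{ if }|\re x|\le1,\ \beta/2\le\im x\le\beta .
\end{equation}
The first bound follows from the identity
$$\int_{-\infty}^\infty\log\frac{s^2+(a+b)^2}{s^2+(a-b)^2}\,ds=4\pi\min\{a,b\}\qquad(a,b>0).$$
The second holds because $|\varphi|\le1/\beta$. For the third, integrate only over those $y\in R$ with $|\re(x-y)|\le\beta$.

\begin{lem}\label{lem:visit}
Consider a visit to $\sigma$ conditioned on its endpoints, and a candidate with midpoint $w$. Let $N$ be the number of visits to the candidate during this visit, let $\xi$ be the integral of $\varphi(B_t)\,dt$ over this visit, and put $q=\log j/\log(j+1)$. For large $j$, uniformly in the endpoints and the candidate,
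\begin{gather}
\E N^p\le C_p,\qquad\E|\xi|^p\le C_p(\log j)^p\qquad(p\ge1),\label{eq:mom}\\
\E N=q+O(j^{-8}),\qquad\E\xi=O(j^{-8}),\qquad\E\xi^2\le C\beta\log j,\label{eq:mean}\\
\E[N\xi]=2q\,u(w)+O(j^{-8}).\label{eq:cov}
\end{gather}
Furthermore, $\sigma$ is bridged during the visit with probability at least $c>0$.
\end{lem}

\noindent{\sc Proof:} First let the visit start at $a$, where $|a|=\Lambda$, with no conditioning on its end. Let $\zeta$ be the exit time from $\{|z|<\Lambda^2\}$. For $|y|\le2$, the Green function of this disc satisfies
\begin{equation}\label{eq:green}
\pi G(x,y)=\E_x\log|B_\zeta-y|-\log|x-y|=2\log\Lambda-\log|x-y|+O(\Lambda^{-2}).
\end{equation}
Since $\int\varphi=0$ and $\int|\varphi|=2$, it follows that
$$G\varphi=u+O(\Lambda^{-2}),\qquad G|\varphi|\le C\log j,\qquad
\pi G(a,y)=\log\Lambda+O(\Lambda^{-1}).$$
Kac's moment formula now gives the assertions about $\xi$. Indeed,
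$$\E\xi=\int G(a,y)\varphi(y)\,dy,\qquad
\E\xi^2=2\int G(a,y)\varphi(y)G\varphi(y)\,dy,$$
and $\E|\xi|^p\le p!\,(\sup G|\varphi|)^p$ for integer $p$.

Each visit to the candidate contributes $\pi^{-1}\log\Lambda_{j+1}$ to the mean occupation density at $w$. So, for $x$ outside the open outer disc of the candidate,
$$\E_xN=\pi G(x,w)/\log\Lambda_{j+1}.$$
By (\ref{eq:green}), this is at most 4 for large $j$, and it equals $q+O(\Lambda^{-1})$ at $x=a$. The Markov property then gives $\P[N>8k]\le2^{-k}$, which completes (\ref{eq:mom}) and (\ref{eq:mean}).

An instant spent in the support of $\varphi$ comes either after or before any given visit to the candidate. If $x_1,\dots,x_N$ are the final points of those visits, then
$$\E[N\xi]=\E\sum_{k=1}^NG\varphi(x_k)+\int G(a,y)\varphi(y)\,\E_yN\,dy .$$
Since $|x_k-w|\le j^{-10}$, the first term is $q\,u(w)+O(j^{-9})$ by (\ref{eq:u}). The second term is $q\,G\varphi(w)+O(\Lambda^{-1})$. This proves (\ref{eq:cov}).

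Bridging means passing within unit time between two specified unit discs in $\{|z|\le6\}$. The visit hits the first disc with probability at least $1/3$. It then reaches the second within unit time with probability bounded below.

It remains to condition on $B_\zeta$. Let $\zeta'$ be the first time that $|B|=\Lambda$ after the last time before $\zeta$ at which $|B|\le6$; take $\zeta'=0$ if there is no such time. All the quantities above are functions of the path up to $\zeta'$. Given this path, the remainder is a Brownian motion started on $\{|z|=\Lambda\}$ and conditioned to avoid $\{|z|\le6\}$. That event has probability at least $1/3$.

From any point of $\{|z|\le\Lambda\}$, the law of $B_\zeta$ has density $1+O(\Lambda^{-1})$ with respect to the uniform law. Subtracting the contribution of paths that hit $\{|z|\le6\}$ shows that the same is true for the conditioned remainder. By Bayes' formula, conditioning on $B_\zeta$ multiplies the law of the path up to $\zeta'$ by a density $1+O(\Lambda^{-1})$. In view of (\ref{eq:mom}), all the estimates survive. $\Cox$

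\medskip
Now follow a random line of descent. Let $\sigma_g$ be the root, and let $\sigma_{j+1}$ be a uniformly chosen child of $\sigma_j$. Put $X_j=X(\sigma_j)$, and let $\F_j$ be generated by $\sigma_g,\dots,\sigma_j$ and $\F(\sigma_j)$.

\begin{prop}\label{prop:drift}
For large $j$ and every $p\ge1$, on the event $\{j^{0.55}\le X_j\le j^2\}$,
$$\E[X_{j+1}-X_j\mid\F_j]\ge j^{-0.4},\qquad
\E\big[|X_{j+1}-X_j|^p\mid\F_j\big]\le C_p(\log j)^{p/2}.$$
\end{prop}

\noindent{\sc Proof:} All expectations in this proof are conditional on $\F_j$. Write $n=n(\sigma_j)$ and $S=S(\sigma_j)$. Then $j\le n\le j^4$, and
\begin{equation}\label{eq:lambda}
\lambda\le j^{-0.135},\qquad n\lambda^2\beta=j^{-0.02},\qquad n\lambda\beta=\sqrt n\,j^{-0.385}.
\end{equation}
Fix a candidate with midpoint $w$. Let $(N_k,\xi_k)$, $1\le k\le n$, be the independent pairs supplied by the visits to $\sigma_j$. The candidate receives $n'=\sum_kN_k$ visits, and $S=\sum_k\xi_k$. With $\tilde N_k=N_k-\E N_k$,
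\begin{equation}\label{eq:product}
{\rm Cov}(n',\sin\lambda S)=\im\sum_{k=1}^n\E\big[\tilde N_ke^{i\lambda\xi_k}\big]\prod_{l\ne k}\E e^{i\lambda\xi_l}.
\end{equation}
By (\ref{eq:mean}) and (\ref{eq:lambda}),
$$\sum_l|\E e^{i\lambda\xi_l}-1|\le Cn(\lambda j^{-8}+\lambda^2\beta\log j)=o(1),$$
so every product in (\ref{eq:product}) is $1+o(1)$. Splitting according to whether $|\tilde N_k|\le j^{0.01}$, and using (\ref{eq:mom}) and (\ref{eq:mean}), gives $\E[|\tilde N_k|\xi_k^2]\le C\beta j^{0.02}$. Taylor's formula, together with (\ref{eq:u}) and (\ref{eq:cov}), now yields
$$\E\big[\tilde N_ke^{i\lambda\xi_k}\big]
=i\lambda\,{\rm Cov}(N_k,\xi_k)+O(\lambda^2\beta j^{0.02})
=i\lambda\big(2u(w)+o(\beta)\big).$$
Hence
\begin{equation}\label{eq:gain}
{\rm Cov}(n',\sin\lambda S)=n\lambda\big(2u(w)+o(\beta)\big).
\end{equation}

Let $n^+$ and $n^-$ be the numbers of visits to the $m$th candidates on the upper and lower tents. Their midpoints are $w_m$ and $\bar w_m$. By (\ref{eq:rule}), (\ref{eq:mean}) and (\ref{eq:gain}), the mean number of visits to the $m$th child is
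$$\tfrac12\E[n^++n^-]+\tfrac12\E[(n^+-n^-)\sin\lambda S]
=qn+n\lambda\big(2u(w_m)+o(\beta)\big).$$
Here we used $nj^{-8}=o(n\lambda\beta)$. We have $u(w_m)\ge0$ for all $m$, and $u(w_m)\ge c\beta$ for half of them. Average over $m$ and multiply by $\log(j+1)$. For $D=X_{j+1}^2-X_j^2$ this gives
$$\E D\ge c\sqrt n\,j^{-0.385}\log j .$$

For each $m$ we have $|D|\le(|n^+-qn|+|n^--qn|)\log(j+1)$. The Marcinkiewicz--Zygmund inequality, (\ref{eq:mom}) and (\ref{eq:mean}) therefore give
$$\E|D|^p\le C_p(\sqrt n\log j)^p .$$
Since $|X_{j+1}-X_j|\le|D|/X_j$, the second assertion follows. For the first, use $\sqrt{1+x}\ge1+x/2-x^2/2$, which holds for $x\ge-1$:
$$\E[X_{j+1}-X_j]\ge\frac{\E D}{2X_j}-\frac{\E D^2}{2X_j^3}
\ge cj^{-0.385}-Cj^{-0.55}\log j .$$
The right side exceeds $j^{-0.4}$ for large $j$. $\Cox$

\medskip
\noindent{\bf Proof of Lemma \ref{lem:tent} completed:} Let $J$ be the first $j$ with $X_j\notin[j^{0.55},j^2]$. Since $X_g=g\sqrt{\log g}$, we have $J>g$. Let $Q_j$ be the martingale part of $X_{j\wedge J}$, with $Q_g=0$. By Proposition \ref{prop:drift} and Burkholder's inequality,
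$$\E|Q_j|^p\le C_p(j\log j)^{p/2}\qquad(p\ge2).$$
On $\{J\ge j\}$, the same proposition gives
$$j^{0.6}\le g+(j-g)j^{-0.4}\le X_j-Q_j\le Cj\sqrt{\log j}.$$
So, if $g$ is large, $J=j$ forces $|Q_j|\ge j^{0.6}/2$. Taking $p$ large, and then $g$ large, we get $\P[J=j]\le j^{-100}$ for all $j\ge g$.

Call a segment $\sigma$ of generation $j$ {\bf good} if $j^{0.55}\le X(\sigma)\le j^2$ and $\sigma$ is bridged during $[\tau_0,\tau]$. If $X_j\ge j^{0.55}$, then $\sigma_j$ has at least $j$ visits. By Lemma \ref{lem:visit}, it then fails to be bridged with conditional probability at most $e^{-cj}$. Thus
\begin{equation}\label{eq:firstbad}
\P[\sigma_g,\dots,\sigma_{j-1}\mbox{ are good and }\sigma_j\mbox{ is not}]\le2j^{-100}\qquad(j\ge g).
\end{equation}

Call the root or one of its descendants {\bf terminal} if it and all its ancestors are good, but one of its children is not. Let $m_j$ be the sum of the half-lengths of the terminal segments of generation $j$. The half-lengths in a generation are equal and add up to at most 2. Each child of $\sigma_j$ is chosen with probability $1/M_j$. Hence (\ref{eq:firstbad}) gives
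$$\E m_j\le2\,\P[\sigma_j\mbox{ is terminal}]\le4M_j(j+1)^{-100}\le16j^{-70}.$$

Put $T=\lceil e^{g^3}\rceil$ and $\rho=e^{g^3/3}$. From the outer circle of the root, $B$ reaches $\{|z|=\rho\}$ before the inner disc with probability $O(g^{-3}\log g)$. So all $g^2$ visits occur before $|B|$ reaches $\rho$, with probability tending to 1 as $g\to\infty$. The mean time needed to reach $\rho$ is $\rho^2/2$, and $\rho^2/T\to0$. Therefore $\P[\tau>T]\to0$.

Let ${\cal S}$ be the event that $\tau\le T$, the root is good, and $m_j\le j^{-10}$ for all $j\ge g$. By the estimates above and Markov's inequality, $\P[{\cal S}]\ge1/2$ for large $g$. By Fubini's theorem we can fix the values of the auxiliary uniform variables so that this remains true. Then ${\cal S}$ is determined by $(B_t)_{t\le T}$.

Suppose that ${\cal S}$ occurs, and let $\delta>0$. Starting from the root, keep replacing segments by their children. Stop at terminal segments and at segments of half-length at most $\delta$. The result is a polygonal line from $-1$ to $1$ of length at most 4. All its edges are good, so they are bridged during $[0,T]$. Those with $\ell(\sigma)>\delta$ are terminal. Since $\log(1/\ell_j)=O(j\log j)$, we have $\log(2T/\ell_j)\le2j^3$ for $j\ge g$. The sum in (\ref{eq:small}) is thus at most $\sum_{j\ge g}2j^{-7}$, which is less than $\eta$ when $g$ is large. $\Cox$

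\section{Concluding remarks}

\begin{enumerate}
\item Does Theorem \ref{thm:main} hold for every $\eps<\infty$? Does it hold for the cone $\{0\}$? Lemma \ref{lem:norm} is valid for any closed convex cone. The assumption that $\eps$ is small enters through the long moves that link the pairs $z_k,w_k$. They let us use copies of ${\cal S}$ wherever these happen to occur, without passing through the thinly visited parts of the path between them.

\item The exponents in Section 3 come from two competing requirements. Without selection, $X$ has a negative drift of order $1/X$, up to logarithms. A tent of angle $\beta$ adds a drift of roughly $\sqrt\beta$ and increases the length by a factor $1+O(\beta^2)$. To keep $X_j$ well above $\sqrt j$ at finite total cost, we need $\beta_j=j^{-a}$ with $1/2<a<1$. These angles are square summable but not summable. So the argument controls the length of the polygonal lines, but it gives no bound on their slopes.

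\item The functions in Corollary \ref{cor:proj}(ii) are allowed to jump. A continuous one would be both a directed crossing and a rectifiable arc in $B[0,1]$, and we make no claim that either exists.
\end{enumerate}

\section*{References}
\begin{description}
\item Buczolich, Z., J\"arvenp\"a\"a, E., J\"arvenp\"a\"a, M., Keleti, T. and P\"oyht\"ari, T. (2019). Fractal percolation is unrectifiable. arXiv:1910.11796.
\item Burdzy, K. (1990). Percolation dimension of fractals. {\em J. Math. Anal. Appl.} {\bf 145}, 282--288.
\item Cai, G. (2026). The Brownian loop-catcher. arXiv:2607.18070.
\item Chayes, L., Pemantle, R. and Peres, Y. (1997). No directed fractal percolation in zero area. arXiv:math/9701222.
\item Dembo, A., Peres, Y., Rosen, J. and Zeitouni, O. (2001). Thick points for planar Brownian motion and the Erd\H{o}s--Taylor conjecture on random walk. {\em Acta Math.} {\bf 186}, 239--270.
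\item Ding, J. and Wirth, M. (2023). Correlation length of the two-dimensional random field Ising model via greedy lattice animal. {\em Duke Math. J.} {\bf 172}.
\item Jones, P. W. (1990). Rectifiable sets and the traveling salesman problem. {\em Invent. Math.} {\bf 102}, 1--15.
\item Leighton, T. and Shor, P. (1989). Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. {\em Combinatorica} {\bf 9}, 161--187.
\item Pemantle, R. (1997). The probability that Brownian motion almost contains a line. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 33}, 147--165.
\item Shiraishi, D. (2026). Graph distance and percolation dimension of three-dimensional Brownian motion. arXiv:2610.32137.
\item Talagrand, M. (2014). {\em Upper and Lower Bounds for Stochastic Processes.} Springer.
\item Zhan, D. (2010). Loop-erasure of plane Brownian motion. arXiv:1001.3189.
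\item Zhou, J., Deng, Z. and Hou, P. (2026). Fractals of simple random walks in two dimensions: a Monte Carlo study. arXiv:2604.21341.
\end{description}

\end{document}
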